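\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{proof}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage{array}
\usepackage{mathrsfs}
\usepackage{hyperref}

\newcommand{\base}[1]{\mathscr{#1}}
\newcommand{\supp}{\Vdash}
\newcommand{\asupp}{\Vdash^{\mathrm{at}}}
\newcommand{\proves}{\vdash}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\App}{\mathsf{App}}
\newcommand{\To}{\Rightarrow}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[definition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\begin{document}

\title[Base-extension Semantics for Full Second-order Logic]{Base-extension Semantics for\\ Full Second-order Logic}
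\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gheorghiu and Pym obtained intuitionistic Henkin second-order logic from a restricted class of bases of atomic rules. They asked whether any class of bases, or any other clause for the quantifier, yields full second-order consequence. We show that both are possible. Let a rule have any set of rules as its premisses, and let the second-order quantifier range over sets of rules with gaps. Then, in a fixed countable language, support in all bases coincides with full second-order consequence in all Grothendieck toposes. The original clause, over atomic predicates, gives the same relation on the bases over which definitions are conservative. No class of finitary bases closed under unions of chains gives this relation. For classical logic, finitary rules suffice: production rules over arbitrary sets of names give exactly standard second-order consequence.
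\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

What is claimed by someone who says that Ada has every property that Byron has? A model theorist hears a claim about sets: each subset of the domain that contains Byron contains Ada. An inferentialist asks what one undertakes in ascribing a property. To call Ada a poet is to accept an axiom, and to say that she trusts poets is to accept a rule:
\[
\infer{\text{Ada is a poet}}{}
\qquad\qquad
\infer{\text{Ada trusts } y}{y \text{ is a poet}}
\]
Delete her name, and what remains are rules with a gap. On this view, `every property' means `every set of rules with a gap'. We prove that the two readings, made precise, give the same logic.

Our setting is \emph{base-extension semantics}, in which a \emph{base} is a set of rules over atomic sentences and each logical constant has a clause saying when a base \emph{supports} a formula. Sandqvist gave such semantics for classical logic~\cite{Sandqvist2009} and for intuitionistic propositional logic~\cite{Sandqvist2015}. Gheorghiu and Pym~\cite{GP} extended the latter to second-order logic. Their quantifier ranges over atomic predicates, and comprehension then fails in some bases. They therefore confine validity to \emph{comprehensive} bases, in which every second-order formula is required to have an atomic equivalent. The result is Henkin's logic. They leave open whether another class of bases, or another clause, recovers \emph{full} second-order consequence~\cite[\S9]{GP}.

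In a full semantics, the second-order quantifier ranges over the whole power of the domain. Classically this is the power set. Intuitionistically we take it to be the power object in a Grothendieck topos, which covers full Kripke, topological, and Heyting-valued models at once. We write $\Gamma \models \zeta$ for consequence in all such models.

We make two changes to the semantics of~\cite{GP}. The premisses of a rule may themselves be rules, as in Schroeder-Heister's extension of natural deduction~\cite{SH}, and there may be infinitely many of them. And the second-order quantifier ranges over sets of rules with gaps, which we call \emph{concepts}. The language remains countable, each base mentions finitely many names, and both quantifiers are read substitutionally. Let $\Gamma \supp \zeta$ mean that $\zeta$ is supported in every base supporting $\Gamma$, with no closure condition on the base. Our main result is
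\[
\Gamma \supp \zeta \quad\text{iff}\quad \Gamma \models \zeta. \tag{Theorem~\ref{thm:A}}
\]

Each direction meets an obstacle. For soundness, the difficulty is comprehension. Concepts form a proper class, so the support condition of a second-order formula is too large a conjunction to be written down as a concept. We show that whenever a base fails to support a formula, the failure persists in an extension over which all concepts collapse to a set, and that this extension describes a topos. For completeness, the difficulty is size: countably many names and predicates must account for models of every cardinality. We use rules of transfinite level to define ordinals, and ordinals to index subobjects.

The clause of~\cite{GP} can also be kept. Dummett~\cite{Dummett} demands that new vocabulary be introduced conservatively. Call a base \emph{receptive} if, over it and its extensions, defining a fresh atomic predicate by rules is always conservative. This condition mentions only derivability of atoms. If $\supp_{\mathrm{R}}$ is consequence over receptive bases, with the quantifier ranging over atomic predicates, then
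\[
\Gamma \supp_{\mathrm{R}} \zeta \quad\text{iff}\quad \Gamma \models \zeta. \tag{Theorem~\ref{thm:B}}
\]

Two shorter arguments concern the need for infinitary rules. If derivability is finitary and bases are closed under unions of chains, no choice of clauses for the quantifiers gives $\models$ (Theorem~\ref{thm:nogo}). Classical logic escapes this obstruction: finitary production rules, over arbitrary sets of names, give exactly consequence over all subsets of a domain (Theorem~\ref{thm:C}).

The proofs draw on earlier work. Counterparts and simulation bases are Sandqvist's~\cite{Sandqvist2015}. Makinson~\cite{Makinson} analysed the classical semantics through maximal consistent bases, and our simulation bases take over their role. Gheorghiu~\cite{GArith} has shown that support can outrun derivability in first-order arithmetic. Pym, Ritter, and Robinson~\cite{PRR} related Sandqvist's propositional clauses to a nucleus in a presheaf topos; see also~\cite{GPRR}. On the side of toposes, the closest result is that of Butz and Johnstone~\cite{BJ}, extended by Kamsma~\cite{Kamsma}: an infinitary first-order theory has a first-order classifying topos exactly when its formulae, up to equivalence, form a set. The collapse just described is a form of their condition. The site we build is an instance of Caramello's existential topologies~\cite{Caramello,Wrigley}, and we verify its properties directly. What is new is the identification of second-order support with full consequence.

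Sections~\ref{sec:bases} and~\ref{sec:support} define bases and support. Section~\ref{sec:models} builds a topos from a failure of derivability, and Section~\ref{sec:simulation} builds a base from a topos. Sections~\ref{sec:soundness} and~\ref{sec:completeness} prove Theorem~\ref{thm:A}. Section~\ref{sec:definitions} treats receptive bases, Section~\ref{sec:finitary} treats finitary rules, and Section~\ref{sec:discussion} considers what the results show.

We use letters as follows.
\begin{itemize}[label=--]
\item $a,b,c,e$ are names; $u,v,x,y,z$ are variables; $X$ is a predicate variable.
\item $A$ is an atom, $p$ a closed atom, and $\rho$ a rule.
\item $\Sigma,\Theta,\Xi$ are sets of rules, and $\base{B},\base{C}$ are bases.
\item $\phi,\psi,\chi,\gamma,\zeta$ are formulae. $\Gamma$ is a set of closed formulae, possibly infinite, in which finitely many names occur.
\end{itemize}

\section{Bases}\label{sec:bases}

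Fix a countable set of \emph{sorts}. One of them is the sort of \emph{labels}, and the others are \emph{ordinary}. Labels are auxiliary vocabulary for bases, like the predicate arguments of the higher-type atoms in~\cite{GP}. They will not occur in the inferences whose validity we study.

Each sort has denumerably many names and variables. An \emph{arity} is a finite list of sorts, and each arity has denumerably many predicate constants. An \emph{atom} is a predicate constant applied to names and variables of the right sorts, and a \emph{basic sentence} is a closed atom. A \emph{context} is a finite list of distinct variables. All substitutions respect sorts.

\begin{definition}[Rule; system; base]\label{def:rule}
Rules and systems are generated together, by well-founded induction.
\begin{itemize}[label=--]
\item A \emph{system} is a set of rules in which only finitely many names and free variables occur.
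\item A \emph{rule} has the form $(\vec y)(\Sigma \To A)$, where $\Sigma$ is a system, $A$ is an atom, and the context $\vec y$ is bound in both.
\end{itemize}
A \emph{base} is a system without free variables. A system is \emph{pure} if it contains no names.
\end{definition}

The rule $(\vec y)(\Sigma \To A)$ says that, for any $\vec y$, one may conclude $A$ on establishing the rules in $\Sigma$. Bound variables may be renamed; formally, they are de Bruijn indices. We omit empty contexts and empty sets of premisses, so that an atom is a rule, and we identify a rule with its singleton system. We write $\Sigma[\vec a]$ for $\Sigma[\vec y \mapsto \vec a]$ when $\vec y$ is understood.

The \emph{level} of a rule is the least ordinal greater than the levels of its premisses. A system is \emph{$\alpha$-bounded} if its rules have level at most $\alpha$. By induction on $\alpha$, the rules of level at most $\alpha$ form a set.

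\begin{example}[Familiar rules]\label{ex:rules}
The rules of~\cite{GP} are finite rules of level at most $2$. A premiss $A$ with discharged hypotheses $\Sigma$ and constrained variables $\vec y$ becomes the premiss $(\vec y)(\Sigma \To A)$. A rule containing variables for basic sentences abbreviates countably many rules.

Infinite systems say more. With $P(x,y)$ for `$y$ is a parent of $x$' and $T$ for `trusts', the system
\[
\big\{\, (y_1 \ldots y_n)\big(\{P(x,y_1), \ldots, P(y_{n-1},y_n)\} \To T(x,y_n)\big) : n \geq 1 \,\big\}
\]
says that $x$ trusts all her ancestors.
\end{example}

A system may serve as a conclusion, by the abbreviation
\begin{equation}\label{eq:arrow}
(\vec x)(\Sigma \To \Theta) := \{\, (\vec x\,\vec y)(\Sigma \cup \Xi \To A) : (\vec y)(\Xi \To A) \in \Theta \,\},
\end{equation}
where each $\vec y$ is chosen apart from $\vec x$ and the free variables of $\Sigma$. If $\Sigma$ and $\Theta$ are $\alpha$-bounded, this system is $(\alpha+1)$-bounded.

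\begin{definition}[Derivability]\label{def:derivability}
The relation $\proves_{\base{B}} p$ is the least relation between bases and basic sentences such that
\[
\text{if } (\vec y)(\Sigma \To A) \in \base{B} \text{ and } \proves_{\base{B}} \Sigma[\vec a], \text{ then } \proves_{\base{B}} A[\vec a].
\]
Here, for a closed system $\Theta$, we write $\proves_{\base{B}} \Theta$ to mean that
\[
\proves_{\base{B} \cup \Xi[\vec b]} A'[\vec b] \quad\text{for every } (\vec z)(\Xi \To A') \in \Theta \text{ and all names } \vec b.
\]
\end{definition}

Thus one establishes a rule by assuming its premisses and deriving its conclusion. This is an infinitary form of goal-directed proof~\cite{MNPS}. It follows from Lemma~\ref{lem:atomic} that one list $\vec b$ of distinct fresh names is as good as all, in agreement with the freshness condition of~\cite{GP}. By induction on derivations, derivability is preserved when a base is extended.

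\section{Support}\label{sec:support}

We shall substitute systems for predicate variables, so we admit systems as prime formulae. The grammar is
\[
\phi ::= \Sigma \mid X(\vec t\,) \mid \bot \mid \phi \land \phi \mid \phi \lor \phi \mid \phi \to \phi \mid \forall x\phi \mid \exists x\phi \mid \forall X\phi,
\]
where $\vec t$ is a list of names and variables, and the arity of $X$ consists of ordinary sorts. A formula is \emph{ordinary} if every system in it is a single atom and it contains no name or variable of the sort of labels. These are the usual formulae of many-sorted second-order logic. Negation, identity, and $\exists X$ have their usual second-order definitions.

\begin{definition}[Concept]\label{def:concept}
A \emph{concept} is an expression $\lambda\vec x.\Sigma$, where $\vec x$ is a context of ordinary sorts and $\Sigma$ is a system with free variables among $\vec x$. It is an \emph{atomic predicate} if $\Sigma$ is a single atom.
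\end{definition}

A concept may contain names of any sort. It contains no predicate variables and no second-order quantifiers. We obtain $\phi[X \mapsto \lambda\vec x.\Sigma]$ by replacing each $X(\vec t\,)$ with $\Sigma[\vec x \mapsto \vec t\,]$.

\begin{definition}[Support]\label{def:support}
Support of closed formulae is defined by Figure~\ref{fig:support}. We write $\Gamma \supp \zeta$ if every base that supports all members of $\Gamma$ supports $\zeta$.
\end{definition}

\begin{figure}[t]
\hrule\medskip
\begin{tabular}{@{}l@{\quad}c@{\quad}>{\raggedright\arraybackslash}p{0.60\linewidth}@{\quad}r@{}}
$\supp_{\base{B}} \Sigma$ & iff & $\proves_{\base{B}} \Sigma$ & (At)\\[1mm]
$\supp_{\base{B}} \bot$ & iff & $\proves_{\base{B}} p$ for all $p$ & $(\bot)$\\[1mm]
$\supp_{\base{B}} \phi \land \psi$ & iff & $\supp_{\base{B}} \phi$ and $\supp_{\base{B}} \psi$ & $(\land)$\\[1mm]
$\supp_{\base{B}} \phi \lor \psi$ & iff & for all $\base{C} \supseteq \base{B}$ and $p$: if $\phi \supp_{\base{C}} p$ and $\psi \supp_{\base{C}} p$, then $\proves_{\base{C}} p$ & $(\lor)$\\[1mm]
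$\supp_{\base{B}} \phi \to \psi$ & iff & $\phi \supp_{\base{B}} \psi$ & $(\to)$\\[1mm]
$\supp_{\base{B}} \forall x\phi$ & iff & $\supp_{\base{B}} \phi[a]$ for all names $a$ & $(\forall)$\\[1mm]
$\supp_{\base{B}} \exists x\phi$ & iff & for all $\base{C} \supseteq \base{B}$ and $p$: if $\phi[a] \supp_{\base{C}} p$ for all names $a$, then $\proves_{\base{C}} p$ & $(\exists)$\\[1mm]
$\supp_{\base{B}} \forall X\phi$ & iff & $\supp_{\base{B}} \phi[X \mapsto \lambda\vec x.\Sigma]$ for all concepts $\lambda\vec x.\Sigma$ & $(\forall^2)$\\[1mm]
$\phi \supp_{\base{B}} \psi$ & iff & every $\base{C} \supseteq \base{B}$ that supports $\phi$ supports $\psi$ & (Inf)
\end{tabular}
\medskip\hrule
\caption{Support}\label{fig:support}
\end{figure}

These are the clauses of~\cite{GP}, with systems in place of atoms in (At) and $(\forall^2)$. The \emph{degree} of a formula is the number of occurrences of logical constants in it, systems having degree $0$. Substituting a name or a concept preserves degree, so the definition is a recursion on degree. An induction on degree shows that support is \emph{monotone}: it is preserved when a base is extended.

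\begin{remark}[Size]\label{rem:size}
Bases form a proper class, so we take Kelley--Morse set theory with choice as our metatheory. In ZFC the clauses define support one degree at a time, and Lemma~\ref{lem:local} supplies a single definition for all degrees.
\end{remark}

\begin{example}[The empty concept]\label{ex:empty}
Let $\base{B}$ allow the atom $Q$ to be inferred from each basic sentence. If $X$ ranges over atomic predicates, then $\base{B}$ supports $\forall X(X \to Q)$ but not $(R \to R) \to Q$. This is the counterexample to comprehension in~\cite[\S6]{GP}. Under $(\forall^2)$, the base does not support $\forall X(X \to Q)$, because it supports the empty system and does not derive $Q$.
\end{example}

The main property of the clauses is that every failure of support shows itself at a basic sentence. This is the second-order form of the closure under a nucleus studied in~\cite{PRR,GPRR}.

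\begin{lemma}[Witness]\label{lem:witness}
If $\base{B}$ does not support $\chi$, there are $\base{C} \supseteq \base{B}$ and $p$ such that $\chi \supp_{\base{C}} p$ and $\base{C}$ does not derive $p$.
\end{lemma}
\begin{proof}
By induction on the degree of $\chi$. Call such a pair $(\base{C},p)$ a witness.
\begin{itemize}[label=--]
\item $\chi = \Sigma$. There are a rule $(\vec y)(\Xi \To A) \in \Sigma$ and names $\vec a$ such that $\base{C} := \base{B} \cup \Xi[\vec a]$ does not derive $p := A[\vec a]$. Any extension of $\base{C}$ contains $\Xi[\vec a]$, so it derives $p$ if it derives $\Sigma$.
\item $\chi = \bot$. Take $\base{C} := \base{B}$ and any $p$ that it does not derive.
\item $\chi$ is a conjunction or a universal of either order. Some conjunct or instance is unsupported, and a witness for it is a witness for $\chi$.
\item $\chi = \phi \to \psi$. Some $\base{B}' \supseteq \base{B}$ supports $\phi$ and not $\psi$. Take a witness $(\base{C},p)$ for $\psi$ with $\base{C} \supseteq \base{B}'$. An extension of $\base{C}$ that supports $\chi$ also supports $\phi$, hence $\psi$, hence $p$.
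\item $\chi = \phi \lor \psi$ or $\chi = \exists x\phi$. Take $\base{C}$ and $p$ at which the clause fails. The antecedent of the clause persists to each extension of $\base{C}$. So an extension that supports $\chi$ derives $p$. \qedhere
\end{itemize}
\end{proof}

\section{Models}\label{sec:models}

We use the standard interpretation of infinitary first-order and of higher-order logic in a topos~\cite[D1.2, D1.3, D4.1]{Elephant}.

\begin{definition}[Model; full consequence]\label{def:model}
A \emph{model} $M$ consists of a Grothendieck topos, an object $D_s$ for each sort $s$ such that $D_s \to 1$ is epic, and a subobject of the appropriate product for each predicate constant.

Write $D_{\vec x}$ for the product determined by a list of variables or names. A predicate variable whose arity is that of $\vec x$ ranges over the power object $\Omega^{D_{\vec x}}$. Names are treated as free variables. Systems are interpreted by
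\[
\sem{\Sigma} := \bigwedge_{\rho \in \Sigma} \sem{\rho}, \qquad \sem{(\vec y)(\Sigma \To A)} := \forall \vec y\,(\sem{\Sigma} \to \sem{A}).
\]
We write $\Gamma \models_M \zeta$ if $\bigwedge_{\gamma \in \Gamma}\sem{\gamma} \leq \sem{\zeta}$ in $\Sub(D_{\vec a})$, where $\vec a$ includes the names involved. We write $\Gamma \models \zeta$ if this holds in every model.
\end{definition}

The choice of $\vec a$ is immaterial, because projections are epic. Each $\models_M$ obeys the intuitionistic rules for the connectives, together with instantiation of $\forall X$ by any formula and replacement of equivalents. Substitution is interpreted by pullback. Hence $\Gamma \models_M \forall x\phi$ iff $\Gamma \models_M \phi[a]$ for all names $a$, iff this holds for one fresh name. The dual statement holds for $\exists x\phi$ as a hypothesis. A base is a closed formula, so it may stand on the left of $\models_M$.

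\begin{definition}[Explicit model]\label{def:explicit}
A model is \emph{explicit} if
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} the subobjects of the objects $D_{\vec x}$ generate the topos;
\item\label{E2} every subobject of every $D_{\vec x}$ is $\sem{\Sigma}$ for a pure system $\Sigma$ with free variables among $\vec x$.
\end{enumerate}
\end{definition}

In an explicit model, concepts exhaust the power objects. The reason is the following observation.

\begin{lemma}[Power objects]\label{lem:power}
If the subobjects of a family of objects $G_i$ generate a topos, then for each object $Y$ the arrows $G_i \to \Omega^Y$ are jointly epic.
\end{lemma}
\begin{proof}
The arrows $U \to \Omega^Y$ with $U \leq G_i$ are jointly epic. Each extends to $G_i$, because a subobject of $U \times Y$ is also a subobject of $G_i \times Y$.
\end{proof}

The rest of this section shows that explicit models suffice for derivability. A base may already use all the predicate constants, so we cannot obtain~\ref{E2} by adding vocabulary. We build a topos that has no subobjects to account for beyond the definable ones.

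\begin{lemma}[Atomic completeness]\label{lem:atomic}
For a base $\base{B}$ and a closed system $\Theta$, the following are equivalent:
\begin{enumerate}[label=(\alph*)]
\item $\proves_{\base{B}} \Theta$;
\item $\base{B} \models_M \Theta$ for every model $M$;
\item $\base{B} \models_M \Theta$ for every explicit model $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
In any model, $\base{B} \models_M \Theta$ iff $\base{B} \cup \Xi[\vec b] \models_M A[\vec b]$ for every $(\vec z)(\Xi \To A) \in \Theta$ and all $\vec b$. So we may assume that $\Theta$ is a basic sentence $p$. The same equivalence shows that $\models_M$ is closed under the condition of Definition~\ref{def:derivability}, so (a) implies (b). Clearly (b) implies (c).

Suppose that $\base{B}$ does not derive $p$. We construct an explicit countermodel in four steps.

\emph{Step 1: a Kripke model.} Let $F$ be the least set of closed rules that includes $\base{B}$, and includes every $\Sigma[\vec a]$ whenever it contains $(\vec y)(\Sigma \To A)$. Let $W$ be the set of bases included in $F$, ordered by inclusion. Its upward closed subsets form a complete Heyting algebra $O$. Give closed systems values in $O$ by
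\[
\begin{gathered}
\val{q} := \{\base{C} \in W : {\proves_{\base{C}} q}\}, \qquad \val{\Sigma} := \bigwedge_{\rho \in \Sigma}\val{\rho},\\
\val{(\vec y)(\Sigma \To A)} := \bigwedge_{\vec a}\big(\val{\Sigma[\vec a]} \to \val{A[\vec a]}\big),
\end{gathered}
\]
where $q$ is a basic sentence. For $\rho = (\vec y)(\Sigma \To A) \in F$ and $\base{C} \in W$, we claim:
\begin{enumerate}[label=(\roman*)]
\item if $\rho \in \base{C}$, then $\base{C} \in \val{\rho}$;
\item if $\base{C} \in \val{\rho}$, then $\proves_{\base{C}} \rho$.
\end{enumerate}
Both are proved by induction on the level of $\rho$. For (i), let $\base{C}' \supseteq \base{C}$ lie in $\val{\Sigma[\vec a]}$. It derives $\Sigma[\vec a]$ by (ii), and so derives $A[\vec a]$ by $\rho$. For (ii), the base $\base{C} \cup \Sigma[\vec a]$ belongs to $W$ and lies in $\val{\Sigma[\vec a]}$ by (i), so it derives $A[\vec a]$.

By (i), $\base{B} \in \val{\base{B}}$. Hence $\val{\base{B}} \not\leq \val{p}$.

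\emph{Step 2: definable relations.} For a context $\vec x$, let $H(\vec x)$ consist of the functions $\vec a \mapsto \val{\Sigma[\vec a]}$, where $\Sigma$ is pure with free variables among $\vec x$. Here $\vec a$ is regarded as an assignment of names to $\vec x$. Although systems form a proper class, $H(\vec x)$ is a set. It is closed under arbitrary pointwise meets, by taking unions of systems. By~\eqref{eq:arrow}, the sets $H(\vec x)$ are closed under pointwise implication and universal quantification.

A sort-preserving map $\sigma : \vec x \to \vec y$ induces a substitution $H(\vec x) \to H(\vec y)$, given by $(\sigma h)(\vec b) := h(\vec b\sigma)$, where $\vec b\sigma$ is the composite assignment. Substitution preserves meets.

For names of one sort, put
\[
(a \approx a') := \bigwedge_{\vec w}\ \bigwedge_{m \in H(x,\vec w)}\ \bigwedge_{\vec c}\ \big(m(a,\vec c) \leftrightarrow m(a',\vec c)\big).
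\]
By the closure properties, $\approx$ belongs to $H(x,x')$. It is an $O$-valued equivalence relation. Extend it to lists by taking meets. Changing one coordinate at a time gives
\begin{equation}\label{eq:leibniz}
(\vec a \approx \vec a') \land m(\vec a) \leq m(\vec a') \qquad\text{for all } m \in H(\vec x).
\end{equation}

\emph{Step 3: a site.} Let $\mathbb{C}$ have as objects the pairs $(\vec x,h)$ with $h \in H(\vec x)$. An arrow $(\vec y,k) \to (\vec x,h)$ is a sort-preserving map $\sigma : \vec x \to \vec y$ with $k \leq \sigma h$.

Let $R$ be a sieve on $(\vec x,h)$. Call $g \in H(\vec x)$ a \emph{bound} of $R$ if $k \leq \sigma g$ for every $\sigma : (\vec y,k) \to (\vec x,h)$ in $R$. Say that $R$ \emph{covers} if $h \leq g$ for every bound $g$. We check that this is a Grothendieck topology.

The maximal sieve covers, since it contains the identity. For transitivity, suppose that $R$ covers and that $\sigma^*S$ covers for each $\sigma : (\vec y,k) \to (\vec x,h)$ in $R$. If $g$ bounds $S$, then $\sigma g$ bounds $\sigma^*S$, so $k \leq \sigma g$. Thus $g$ bounds $R$, and $h \leq g$.

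For stability, let $R$ cover $(\vec x,h)$, let $f : (\vec z,l) \to (\vec x,h)$ be an arrow, and let $g$ bound $f^*R$. We must show that $l \leq g$. Define $g' \in H(\vec x)$ by
\[
g'(\vec a) := \bigwedge_{\vec c}\Big(\big((\vec a \approx \vec c f) \land l(\vec c)\big) \to g(\vec c)\Big).
\]
It suffices that $g'$ bound $R$, for then
\[
l(\vec c) \leq h(\vec c f) \leq g'(\vec c f) \leq \big(l(\vec c) \to g(\vec c)\big).
\]
So let $\sigma : (\vec y,k) \to (\vec x,h)$ belong to $R$. Fix assignments $\vec b$ to $\vec y$ and $\vec c$ to $\vec z$, and put $\varepsilon := (\vec b\sigma \approx \vec c f)$. We need $\varepsilon \land k(\vec b) \land l(\vec c) \leq g(\vec c)$.

Let $i : \vec y \to \vec w$ and $j : \vec z \to \vec w$ form the pushout of $\sigma$ and $f$ in finite sorted sets. The arrow $j : (\vec w,\, ik \land jl) \to (\vec z,l)$ belongs to $f^*R$, because its composite with $f$ factors through $\sigma$. Hence $ik \land jl \leq jg$.

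Each member of $\vec w$ is a class of variables, linked by identifications of $\sigma x$ with $f x$. Let $\vec d$ assign to each class the name that $\vec b$ or $\vec c$ assigns to one of its members. Since $\approx$ is an equivalence relation, $\varepsilon \leq (\vec b \approx \vec d i) \land (\vec c \approx \vec d j)$. By~\eqref{eq:leibniz},
\[
\varepsilon \land k(\vec b) \land l(\vec c) \;\leq\; \varepsilon \land k(\vec d i) \land l(\vec d j) \;\leq\; \varepsilon \land g(\vec d j) \;\leq\; g(\vec c).
\]

\emph{Step 4: the model.} Take the topos of sheaves on this site. Let $D_s$ be the sheaf associated to the representable presheaf on $(x,\top)$, for $x$ of sort $s$. In $\mathbb{C}$, the object $(\vec x,\top)$ is the product of the $(x_i,\top)$, so its associated sheaf is $D_{\vec x}$. The representable on $(\vec x,h)$ is a subpresheaf of that on $(\vec x,\top)$, which gives~\ref{E1}.

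Subobjects of an associated sheaf correspond, naturally, to closed subpresheaves~\cite[\S V.3]{MM}. So $\Sub(D_{\vec x})$ is the poset of \emph{closed} sieves on $(\vec x,\top)$: those $R$ that contain every $f$ for which $f^*R$ covers.

For $g \in H(\vec x)$, let $S_g$ be the largest sieve bounded by $g$. It is generated by the arrow $\iota : (\vec x,g) \to (\vec x,\top)$ given by the identity map. It is closed: if $f$ has domain $(\vec z,l)$ and $f^*S_g$ covers, then $l \leq fg$, since $fg$ bounds $f^*S_g$. Conversely, let $R$ be closed, and let $g$ be the meet of its bounds. Then $g$ is a bound, so $R \subseteq S_g$. The sieve $\iota^*R$ has the same bounds as $R$, so it covers. Hence $\iota \in R$, and $R = S_g$.

Since $S_g \subseteq S_{g'}$ iff $g \leq g'$, we have order isomorphisms $H(\vec x) \cong \Sub(D_{\vec x})$. They commute with substitution, because $\sigma^*S_g = S_{\sigma g}$. They therefore preserve meets, implication, and universal quantification, the last being right adjoint to substitution along an inclusion of contexts. Substitution $H(\emptyset) \to H(x)$ is injective, as each sort has a name. So the image of $D_s \to 1$ is $1$.

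Interpret each predicate constant $P$ by the subobject corresponding to $\vec a \mapsto \val{P(\vec a)}$. By induction on levels, $\sem{\Sigma}$ corresponds to $\vec a \mapsto \val{\Sigma[\vec a]}$ for every pure $\Sigma$. This gives~\ref{E2}. Finally, replace the names in $\base{B}$ and $p$ by distinct variables. Step~1 then gives $\sem{\base{B}} \not\leq \sem{p}$.
\end{proof}

\section{Simulation}\label{sec:simulation}

Fix an explicit model $M$. We look for a base in whose extensions support coincides with consequence in $M$. The rules true in $M$ form a proper class, but a set of them will do.

By~\ref{E2}, there is an ordinal $\mu$ such that every subobject of every $D_{\vec x}$ is defined by a pure $\mu$-bounded system. In particular, every closed formula $\phi$ has a \emph{counterpart}: a base $\phi^\flat$, with no names beyond those of $\phi$, such that $\sem{\phi^\flat} = \sem{\phi}$ in $M$.

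\begin{definition}[Simulation base]\label{def:N}
The base $\base{N}_M$ consists of the pure closed rules of level at most $\mu+2$ that are true in $M$.
\end{definition}

\begin{lemma}[Collapse]\label{lem:collapse}
For every base $\base{B} \supseteq \base{N}_M$ and every closed system $\Theta$: $\proves_{\base{B}} \Theta$ iff $\base{B} \models_M \Theta$.
\end{lemma}

The point is that $\base{B}$ and $\Theta$ may have levels far above $\mu$. Over $\base{N}_M$, each step up in level can be undone as soon as it is taken.

\begin{proof}
Left to right is Lemma~\ref{lem:atomic}. For the converse, we first record a fact about pure $(\mu+1)$-bounded systems $\Sigma$ and $\Xi$ in a context $\vec x$:
\begin{equation}\label{eq:transfer}
\text{if } \sem{\Sigma} \leq \sem{\Xi} \text{ in } M, \text{ then } \sem{\base{N}_M} \land \sem{\Sigma} \leq \sem{\Xi} \text{ in every model.}
\end{equation}
Indeed, the system $(\vec x)(\Sigma \To \Xi)$ is then included in $\base{N}_M$.

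Write $\Sigma \equiv \Xi$ if $\sem{\base{N}_M} \land \sem{\Sigma} = \sem{\base{N}_M} \land \sem{\Xi}$ in every model. Since $\base{N}_M$ is pure and closed, $\equiv$ is respected by unions and by the formation of rules. Since $\base{N}_M$ is true in $M$, equivalent systems have the same value in $M$.

We claim that every pure system is equivalent to a pure $\mu$-bounded system in the same context. A union of $\mu$-bounded systems in one context is $\mu$-bounded, so it suffices to treat a rule $(\vec y)(\Sigma \To A)$, by induction on its level. The induction hypothesis gives a $\mu$-bounded $\Sigma' \equiv \Sigma$. The rule is then equivalent to $(\vec y)(\Sigma' \To A)$, which has level at most $\mu+1$. Some $\mu$-bounded system has the same value in $M$ as this last rule, and is equivalent to it by~\eqref{eq:transfer}.

Now suppose that $\base{B} \models_M \Theta$. Replace the names in both by distinct variables, and take $\mu$-bounded equivalents. Applying~\eqref{eq:transfer} to these shows that $\sem{\base{N}_M} \land \sem{\base{B}} \leq \sem{\Theta}$ in every model. As $\base{N}_M \subseteq \base{B}$, Lemma~\ref{lem:atomic} gives $\proves_{\base{B}} \Theta$.
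\end{proof}

\begin{lemma}[Simulation]\label{lem:simulation}
For every base $\base{B} \supseteq \base{N}_M$ and every closed formula $\chi$: $\supp_{\base{B}} \chi$ iff $\base{B} \models_M \chi$.
\end{lemma}
\begin{proof}
We use induction on the degree of $\chi$, with $\base{B}$ varying. If the lemma holds for $\phi$ and $\psi$, then for every $\base{C} \supseteq \base{N}_M$,
\begin{equation}\label{eq:inf}
\phi \supp_{\base{C}} \psi \quad\text{iff}\quad \base{C}, \phi \models_M \psi.
\end{equation}
For left to right, apply (Inf) to the extension $\base{C} \cup \phi^\flat$. For right to left, an extension of $\base{C}$ that entails $\phi$ in $M$ entails $\psi$ in $M$.
\begin{itemize}[label=--]
\item $\chi$ is a system. This is Lemma~\ref{lem:collapse}.
\item $\chi = \phi \land \psi$ or $\chi = \forall x\phi$. Apply the induction hypothesis to the conjuncts or instances.
\item $\chi = \phi \to \psi$. Apply~\eqref{eq:inf}.
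\item $\chi$ is $\bot$, $\phi \lor \psi$, or $\exists x\phi$. By~\eqref{eq:inf} and Lemma~\ref{lem:collapse}, the support clause is equivalent to:
\[
\text{for all } \base{C} \supseteq \base{B} \text{ and } p, \text{ if } \base{C},\chi \models_M p, \text{ then } \base{C} \models_M p.
\]
This holds if $\base{B} \models_M \chi$. Conversely, suppose that it holds. For a rule $(\vec y)(\Xi \To A) \in \chi^\flat$ and names $\vec a$, take $\base{C} := \base{B} \cup \Xi[\vec a]$ and $p := A[\vec a]$. Then $\base{C},\chi \models_M p$, so $\base{C} \models_M p$. As the rule and the names were arbitrary, $\base{B} \models_M \chi^\flat$. Hence $\base{B} \models_M \chi$.
\item $\chi = \forall X\phi$. By the induction hypothesis, the support clause says that $\base{B} \models_M \phi[X \mapsto \lambda\vec x.\Sigma]$ for every concept. This follows from $\base{B} \models_M \forall X\phi$ by instantiation.

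For the converse, let $\vec a$ list the names in $\base{B}$ and $\phi$. We need $\sem{\base{B}} \leq \sem{\phi}$ in $\Sub(D_{\vec a} \times \Omega^{D_{\vec x}})$. By~\ref{E1} and Lemma~\ref{lem:power}, the arrows $r : D_{\vec z} \to \Omega^{D_{\vec x}}$ are jointly epic, and hence so are the arrows $D_{\vec a} \times r$. It is therefore enough to prove the inequality after pulling back along each of these.

By~\ref{E2}, $r$ classifies a subobject $\sem{\Sigma}$ of $D_{\vec z} \times D_{\vec x}$. Choose distinct names $\vec e$ for $\vec z$, outside $\vec a$. The pulled-back inequality is
\[
\base{B} \models_M \phi\big[X \mapsto \lambda\vec x.\Sigma[\vec z \mapsto \vec e]\big],
\]
which holds by assumption. \qedhere
\end{itemize}
\end{proof}

\section{Soundness}\label{sec:soundness}

\begin{theorem}[Soundness]\label{thm:soundness}
If $\Gamma \models \zeta$, then $\Gamma \supp \zeta$.
\end{theorem}

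There is no calculus for $\models$ on whose derivations we could argue by induction. Instead we determine support in an arbitrary base.

\begin{lemma}[Characterization of support]\label{lem:local}
For every base $\base{B}$ and closed formula $\chi$: $\supp_{\base{B}} \chi$ iff $\base{B} \models_M \chi$ for every explicit model $M$.
\end{lemma}
\begin{proof}
\emph{Left to right.} By monotonicity, $\base{B} \cup \base{N}_M$ supports $\chi$. By Lemma~\ref{lem:simulation}, it entails $\chi$ in $M$. Since $\base{N}_M$ is true in $M$, we have $\base{B} \models_M \chi$.

\emph{Right to left.} Suppose that $\base{B}$ does not support $\chi$, and take $\base{C}$ and $p$ from Lemma~\ref{lem:witness}. Lemma~\ref{lem:atomic} gives an explicit $M$ with $\base{C} \not\models_M p$. The base $\base{C} \cup \base{N}_M$ has the same value in $M$ as $\base{C}$, so it does not derive $p$. Since $\chi \supp_{\base{C}} p$, it does not support $\chi$. Lemma~\ref{lem:simulation} now gives $\base{C} \not\models_M \chi$, and therefore $\base{B} \not\models_M \chi$.
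\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:soundness}]
Let $\base{B}$ support every member of $\Gamma$. By Lemma~\ref{lem:local}, $\base{B}$ entails every member of $\Gamma$ in each explicit model, and hence entails $\zeta$ there. By the same lemma, $\supp_{\base{B}} \zeta$.
\end{proof}

\begin{corollary}[Comprehension]\label{cor:comprehension}
Every base that supports $\forall X\phi$ supports $\phi[X \mapsto \lambda\vec x.\psi]$, for every second-order formula $\psi$ with free variables among $\vec x$.
\end{corollary}
\begin{proof}
The inference holds in every model.
\end{proof}

\section{Completeness}\label{sec:completeness}

\begin{theorem}[Completeness]\label{thm:A}
Let $\Gamma$ and $\zeta$ be ordinary. Then $\Gamma \supp \zeta$ iff $\Gamma \models \zeta$.
\end{theorem}

\emph{Idea.} Lemma~\ref{lem:simulation} turns an explicit countermodel into a base. So we need only make a given model explicit without affecting ordinary formulae, and this is what labels are for. We list the subobjects along an ordinal. One predicate for each arity records the list, and each position in the list is picked out by a system. The last step adapts the familiar definition of ordinals in infinitary logic~\cite{Scott}.

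For use in Section~\ref{sec:definitions}, we arrange one further property. For each ordinary arity, fix a predicate constant $\App(v,\vec x)$, where $v$ is a label and $\vec x$ has that arity. Read it as `the label $v$ applies to $\vec x$'.

\begin{lemma}[Coding]\label{lem:coding}
For every model there is an explicit model $M$, in the same topos, that interprets ordinary formulae in the same way. Moreover, each arrow $D_v \to \Omega^{D_{\vec x}}$ classifying $\App(v,\vec x)$ in $M$ is epic.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
One direction is Theorem~\ref{thm:soundness}. For the other, suppose that $\Gamma \not\models \zeta$. Lemma~\ref{lem:coding} gives an explicit $M$ with $\Gamma \not\models_M \zeta$. Put
\begin{equation}\label{eq:counterbase}
\base{B} := \base{N}_M \cup \bigcup_{\gamma \in \Gamma} \gamma^\flat.
\end{equation}
This is a base, since its names occur in $\Gamma$. Its value in $M$ is $\bigwedge_{\gamma \in \Gamma}\sem{\gamma}$. By Lemma~\ref{lem:simulation}, it supports every member of $\Gamma$ and does not support $\zeta$.
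\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coding}]
Keep the ordinary sorts and the predicate constants of ordinary arity. Let $G$ be the coproduct of $1$ and a set of generators. The subobjects of $G$ generate the topos, and $G \to 1$ is epic. Let $\kappa$ be an infinite cardinal at least as large as $\Sub(G^m \times D_{\vec x})$, for every $m \geq 0$ and every ordinary context $\vec x$. Interpret labels by
\[
L := \coprod_{\alpha < \kappa} G.
\]
Then $L \to 1$ is epic and~\ref{E1} holds.

A subobject of $L^m \times D_{\vec x}$ amounts to a family of \emph{components} in $\Sub(G^m \times D_{\vec x})$, indexed by $\kappa^m$. Meets and implications are computed componentwise. To quantify universally over a label, one quantifies over $G$ in each component and takes the meet over that label's index. Because $G \to 1$ is epic, vacuous quantification over $G$ has no effect.

Choose a binary predicate constant $\prec$ on labels. Let its component at $(\alpha,\beta)$ be $\top$ if $\alpha < \beta$, and $\bot$ otherwise. In particular, $u \prec u$ has value $\bot$. By recursion on $\alpha < \kappa$, define pure systems
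\[
\begin{aligned}
\mathsf{Ge}_\alpha(u) &:= \{\, \mathsf{Le}_\beta(u) \To u \prec u \;:\; \beta < \alpha \,\},\\
\mathsf{Le}_\alpha(u) &:= \{\, (v)\big(\{v \prec u\} \cup \mathsf{Ge}_\alpha(v) \To u \prec u\big) \,\}.
\end{aligned}
\]
By induction, every component of either system is $\top$ or $\bot$. The component of $\mathsf{Ge}_\alpha$ at $\delta$ is $\top$ when $\delta \geq \alpha$, and $\bot$ otherwise. That of $\mathsf{Le}_\alpha$ is $\top$ when $\delta \leq \alpha$, and $\bot$ otherwise. So $\mathsf{Is}_\alpha(u) := \mathsf{Ge}_\alpha(u) \cup \mathsf{Le}_\alpha(u)$ defines the summand of $L$ with index $\alpha$.

For each $m$ and each ordinary arity, list $\Sub(G^m \times D_{\vec x})$ as $(T_\beta)_{\beta < \kappa}$, with repetitions if necessary. Choose a predicate constant $U(v,u_1,\ldots,u_m,\vec x)$, distinct from $\prec$ and $\App$, and let its component at $(\beta,\vec\alpha)$ be $G \times T_\beta$.

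Let $S$ be a subobject of $L^m \times D_{\vec x}$, and let its component at $\vec\alpha$ be $T_{\beta(\vec\alpha)}$. The rule
\[
(v)\big(\mathsf{Is}_{\alpha_1}(u_1) \cup \cdots \cup \mathsf{Is}_{\alpha_m}(u_m) \cup \mathsf{Is}_{\beta(\vec\alpha)}(v) \To U(v,\vec u,\vec x)\big)
\]
has component $T_{\beta(\vec\alpha)}$ at $\vec\alpha$, and $\top$ elsewhere. The set of these rules, for $\vec\alpha \in \kappa^m$, therefore defines $S$. Every context has the form $\vec u,\vec x$ up to order, so~\ref{E2} holds.

Finally, take the list for $m = 1$, and let the component of $\App(v,\vec x)$ at $\beta$ be $T_\beta$. Every arrow $G \to \Omega^{D_{\vec x}}$ is then the restriction of the classifying arrow to some summand of $L$. By Lemma~\ref{lem:power}, the classifying arrow is epic. The remaining predicate constants may be interpreted by $\bot$.
\end{proof}

\begin{corollary}[First-order formulae]\label{cor:fo}
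For ordinary first-order $\Gamma$ and $\zeta$, we have $\Gamma \supp \zeta$ iff $\zeta$ is intuitionistically derivable from $\Gamma$.
\end{corollary}
\begin{proof}
Intuitionistic logic is sound for all models. It is complete for Kripke models, and these are models in presheaf toposes.
\end{proof}

\begin{corollary}[Uncountable structures]\label{cor:structures}
For every set-theoretic structure for the ordinary language, of any cardinality, there is a pure base that supports exactly those ordinary sentences without names that are true in the structure under the standard second-order semantics.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:coding} in the topos of sets, and then Lemma~\ref{lem:simulation} to $\base{N}_M$.
\end{proof}

\begin{remark}[Higher orders]\label{rem:higher}
Let $\in$ be a predicate constant relating ordinary sorts $s$ and $s'$. The axioms
\[
\forall X\exists y\forall x(x \in y \leftrightarrow X(x)), \qquad \forall y\forall z\big(\forall x(x \in y \leftrightarrow x \in z) \to y = z\big)
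\]
say that the arrow $D_{s'} \to \Omega^{D_s}$ classifying $\in$ is epic and monic. They therefore make $D_{s'}$ a power object. The same works for relations, and it can be iterated. Since $\Gamma$ may be infinite, Theorem~\ref{thm:A} covers full consequence at every finite order.
\end{remark}

\section{Definitions}\label{sec:definitions}

We now return to the clause of~\cite{GP}. \emph{Atomic support}, written $\asupp_{\base{B}}$, is defined by Figure~\ref{fig:support} with $(\forall^2)$ restricted to atomic predicates.

Each name $e$ of the sort of labels gives an atomic predicate $\lambda\vec x.\App(e,\vec x)$. The \emph{definition} of this predicate by a concept $\lambda\vec x.\Sigma$ consists of an introduction rule and the matching elimination rules:
\[
\mathsf{Def}(e,\Sigma) := (\vec x)\big(\Sigma \To \App(e,\vec x)\big) \;\cup\; (\vec x)\big(\App(e,\vec x) \To \Sigma\big).
\]
A base may contain rules about all labels, so adding a definition need not be conservative.

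\begin{definition}[Receptive base]\label{def:receptive}
A base $\base{B}$ is \emph{receptive} if
\[
\proves_{\base{C} \cup \mathsf{Def}(e,\Sigma)} p \quad\text{implies}\quad \proves_{\base{C}} p
\]
for every $\base{C} \supseteq \base{B}$, every concept $\lambda\vec x.\Sigma$, every $p$, and every label $e$ that occurs in none of the three. We write $\Gamma \supp_{\mathrm{R}} \zeta$ if every receptive base that atomically supports all members of $\Gamma$ atomically supports $\zeta$.
\end{definition}

Extensions of receptive bases are receptive. Unlike comprehensiveness, receptiveness is defined without reference to support or to second-order formulae.

\begin{theorem}[Completeness for atomic predicates]\label{thm:B}
Let $\Gamma$ and $\zeta$ be ordinary. Then $\Gamma \supp_{\mathrm{R}} \zeta$ iff $\Gamma \models \zeta$.
\end{theorem}

\begin{lemma}[Agreement]\label{lem:agreement}
If $\base{B}$ is receptive, then $\asupp_{\base{B}} \chi$ iff $\supp_{\base{B}} \chi$, for every closed formula $\chi$.
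\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Right to left follows from Theorem~\ref{thm:soundness} and Lemma~\ref{lem:agreement}. For the converse, it suffices by Lemma~\ref{lem:agreement} that the base~\eqref{eq:counterbase} be receptive. We show that $\base{N}_M$ is receptive, for $M$ as in Lemma~\ref{lem:coding}.

Let $\base{C} \supseteq \base{N}_M$, and suppose that $\base{C} \cup \mathsf{Def}(e,\Sigma)$ derives $p$, with $e$ as in Definition~\ref{def:receptive}. By Lemma~\ref{lem:atomic} and the freshness of $e$,
\[
\base{C},\ \exists v\forall\vec x\big(\App(v,\vec x) \leftrightarrow \Sigma\big) \models_M p.
\]
The existential formula has value $\top$, because the arrow classifying $\App$ is epic. So $\base{C} \models_M p$, and Lemma~\ref{lem:collapse} gives $\proves_{\base{C}} p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:agreement}]
We use induction on degree, with $\base{B}$ varying over receptive bases. The clauses differ only at $\forall X\phi$. There support implies atomic support, by the induction hypothesis, since atomic predicates are concepts.

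Suppose that $\asupp_{\base{B}} \forall X\phi$. By the induction hypothesis, $\base{B}$ supports $\phi_e := \phi[X \mapsto \lambda\vec x.\App(e,\vec x)]$ for every label $e$. Suppose, for a contradiction, that it does not support some $\psi := \phi[X \mapsto \lambda\vec x.\Sigma]$. Take $\base{C}$ and $p$ for $\psi$ from Lemma~\ref{lem:witness}. Choose $e$ fresh for $\base{C}$, $\Sigma$, and $p$, and put $\base{C}' := \base{C} \cup \mathsf{Def}(e,\Sigma)$.

By receptiveness, $\base{C}'$ does not derive $p$. It supports $\phi_e$ by monotonicity, and $\mathsf{Def}(e,\Sigma)$ by Lemma~\ref{lem:atomic}. Replacement of equivalents gives $\mathsf{Def}(e,\Sigma),\phi_e \models \psi$. So $\base{C}'$ supports $\psi$, by Theorem~\ref{thm:soundness}. Since $\psi \supp_{\base{C}} p$, it derives $p$, a contradiction.
\end{proof}

\section{Finitary Rules}\label{sec:finitary}

Could one take as bases all sets of finitary rules, in some suitable format? The next theorem says that one could not, whatever the clauses for the quantifiers.

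\begin{theorem}[Finitary bases]\label{thm:nogo}
Let $\mathfrak{B}$ be a class of sets of rules that is closed under unions of increasing sequences. Suppose that derivability is monotone, and that a basic sentence derivable from a set of rules is derivable from a finite subset. Then no monotone support relation on $\mathfrak{B}$ that satisfies \textup{(At)} for basic sentences, $(\to)$, and \textup{(Inf)} has $\models$ as its consequence relation on ordinary formulae.
\end{theorem}
\begin{proof}
Suppose that one does. Take predicate constants $Z$ and $S$ for zero and successor, a unary $Q$, and a $0$-ary $F$. Let $\mathrm{Ind}$ be the sentence
\[
\forall X\Big(\big(\forall x(Z(x) \to X(x)) \land \forall x\forall y(X(x) \land S(x,y) \to X(y))\big) \to \forall x X(x)\Big).
\]
Put $\nu_0(x) := Z(x)$ and $\nu_{n+1}(y) := \exists x(\nu_n(x) \land S(x,y))$, and let
\[
\theta_n := \forall x(\nu_n(x) \to Q(x)), \qquad \Gamma := \{\mathrm{Ind},\ \neg\forall xQ(x),\ \neg F\} \cup \{\neg\neg\theta_n : n \in \omega\}.
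\]
In any model, $\bigvee_n \sem{\nu_n}$ contains $Z$ and is closed under $S$. Instantiating $\mathrm{Ind}$ at this subobject shows that $\mathrm{Ind}$ and the $\theta_n$ together entail $\forall xQ(x)$. Hence $\Gamma \cup \{\theta_n : n \in \omega\} \models F$.

On the other hand, $\Gamma \not\models \bot$. It holds in the full Kripke model on the chain $\omega$ with constant domain $\omega$ and the usual zero and successor, in which $F$ holds nowhere and $Q(n)$ holds at the nodes greater than $n$. So some $\base{B}_0 \in \mathfrak{B}$ supports $\Gamma$ and not $\bot$.

Suppose that $\base{B}_n$ supports $\Gamma$ and not $\bot$. It supports $\neg\neg\theta_n$, so it does not support $\neg\theta_n$. Hence some $\base{B}_{n+1} \supseteq \base{B}_n$ supports $\theta_n$ and not $\bot$. The union of this sequence supports $\Gamma$ and every $\theta_n$, and so derives $F$. Then some $\base{B}_n$ derives $F$. It also supports $\neg F$, and so supports $\bot$, a contradiction.
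\end{proof}

The set $\Gamma$ in this proof has no classical full model, so the argument leaves classical logic untouched. There finitary rules do suffice.

Take one ordinary sort and no labels, and let $N$ be a nonempty set, whose members serve as the names. A \emph{production rule} has finitely many basic sentences as premisses. Its conclusion is a basic sentence, or else a variable for basic sentences, which allows any of them to be inferred. A \emph{production base over $N$} is a set of such rules mentioning finitely many predicate constants. It may mention all the names. Define atomic support as before, with extensions ranging over production bases over $N$.

\begin{theorem}[Standard consequence]\label{thm:C}
Let $\Gamma$ and $\zeta$ be ordinary, with no names and finitely many predicate constants. Then $\zeta$ follows from $\Gamma$ in standard classical second-order logic iff, for every $N$, every production base over $N$ that atomically supports $\Gamma$ atomically supports $\zeta$.
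\end{theorem}

The proof adapts Makinson's analysis of Sandqvist's classical semantics~\cite{Makinson}. The new point is that a predicate constant absent from a base can be given any extension by adding rules.

\begin{proof}
Fix $N$, and consider standard structures with domain $N$, each name denoting itself. Such a structure \emph{obeys} a rule if the conclusion is true whenever the premisses are, a variable conclusion being counted as false. Write $\models_N$ for consequence over these structures. We prove, by induction on degree, that $\asupp_{\base{B}} \chi$ iff $\base{B} \models_N \chi$.

The \emph{diagram} of a structure on finitely many predicate constants has an axiom for each true basic sentence in those constants, and a rule with variable conclusion for each false one. It is a production base, and any structure obeying it agrees with the given one on those constants.

If the claim holds for $\phi$ and $\psi$, then $\phi \asupp_{\base{C}} \psi$ iff $\base{C},\phi \models_N \psi$. Right to left is immediate. For left to right, take a structure obeying $\base{C}$ and satisfying $\phi$. Adding its diagram on the constants of $\phi$ to $\base{C}$ gives a base that supports $\phi$, and hence $\psi$. The structure obeys this base, so it satisfies $\psi$. This settles implication. Conjunction and $\forall x$ are immediate, and three cases remain.
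\begin{itemize}[label=--]
\item $\chi = p$. Derivable sentences are true in every structure obeying $\base{B}$. If $p$ is not derivable, then no rule with variable conclusion has all its premisses derivable. So the derivable sentences form a structure that obeys $\base{B}$ and falsifies $p$.
\item $\chi$ is $\bot$, a disjunction, or an existential. The clause says that $\base{C},\chi \models_N p$ implies $\base{C} \models_N p$, for all $\base{C} \supseteq \base{B}$ and $p$. This holds if $\base{B} \models_N \chi$. Otherwise take a structure that obeys $\base{B}$ and falsifies $\chi$, and make a fresh $0$-ary atom $p$ false in it. The clause fails when $\base{C}$ is $\base{B}$ together with the diagram on the constants of $\chi$.
\item $\chi = \forall X\phi$. Every atomic predicate denotes a relation, so $\base{B} \models_N \chi$ gives all the instances. Conversely, take the instance at a predicate constant absent from $\base{B}$ and $\phi$. In a structure obeying $\base{B}$, that constant may be reinterpreted by any relation. So the structure satisfies $\forall X\phi$.
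\end{itemize}
The claim shows that standard consequence preserves support. If instead a structure with domain $N$ satisfies $\Gamma$ and falsifies $\zeta$, then its diagram on their predicate constants supports $\Gamma$ and not $\zeta$.
\end{proof}

\section{Discussion}\label{sec:discussion}

We comment on substitutional quantification, on arithmetic, and on where the strength of the semantics comes from.

A traditional objection to substitutional quantifiers is that a countable language has too few names for the real numbers. By Corollary~\ref{cor:structures}, a base that mentions no names at all supports the full second-order theory of the real field, including the sentence saying that the domain is uncountable. There is no conflict, because a name absent from a base is not yet tied to any object. Extensions may describe it in uncountably many incompatible ways, and a supported universal holds under all of them.

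McGee~\cite{McGee} and Murzi and Topey~\cite{MT} have argued that rules accepted in an open-ended way suffice for categoricity. Our results give precise versions of that thought, and show that the form of the rules matters. In a Grothendieck topos, a model of the second-order Peano axioms is the coproduct of $\omega$ copies of $1$, on which first-order arithmetical formulae take their classical values. So, by Theorem~\ref{thm:A}, those axioms support every truth of first-order arithmetic, and $\supp$ has no recursive axiomatization. The continuum hypothesis remains undecided, even given excluded middle, since Boolean-valued models are among the models. In the semantics of Theorem~\ref{thm:C}, its second-order formulation is decided as it is in the metatheory.

None of this removes set theory from second-order logic. The clause $(\forall^2)$ is a well-founded recursion, its instances introduce no second-order quantifiers, and no closure under second-order definitions is demanded of a base. But bases are arbitrary sets of rules, and that is where the strength lies. The results show that this one appeal to sets, made at the level of atomic inference, yields exactly the logic that model theory obtains from power objects. They do not show that a finite reasoner could survey such bases.

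One question remains close at hand. For any class of models, Lemmas~\ref{lem:simulation} and~\ref{lem:coding} give a class of bases with the same consequence relation, namely the extensions of the corresponding simulation bases. That description refers to the models. Theorems~\ref{thm:A} and~\ref{thm:C} avoid such reference, for all toposes and for sets respectively, by specifying only the form of the bases. We do not know whether some form of base yields, in the same way, consequence over full Kripke models alone.

\end{document}
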